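\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfo}{\mathbf{1}}
\newcommand{\bfz}{\mathbf{0}}
\newcommand{\zideal}{\zeta^{\triangleleft}}
\newcommand{\Wef}{W^{\triangleleft}_{\bfe,\bff}}
\newcommand{\gp}{\operatorname{gp}}

\begin{document}

\title[Normal zeta functions of Heisenberg groups]{Normal zeta
functions of the Heisenberg groups over number rings: a short proof of
the functional equation}
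\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schein and Voll computed the Euler factors of the normal zeta function
of the Heisenberg group over a number ring at the unramified primes
and proved that they satisfy a functional equation. We obtain an
explicit formula and the functional equation from a two-term recursion
for subgroups of abelian $p$-groups, by summing geometric series. The
argument applies to ramified primes as well, and so proves the
functional equation that Schein and Voll conjectured for all primes.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Normal zeta functions of Heisenberg groups}
Let $K$ be a number field of degree $n$, let $\mcO$ be its ring of
integers, and let $H(\mcO)$ be the group of upper unitriangular
$3\times3$ matrices over $\mcO$. The normal zeta function of this
group, introduced by Grunewald, Segal, and Smith \cite{GSS}, is the
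product over the primes $p$ of the series
\[
\zideal_{H(\mcO),p}(s)=\sum_N |H(\mcO):N|^{-s},
\]
in which $N$ runs over the normal subgroups of $p$-power index.

Write $p\mcO=\p_1^{e_1}\cdots\p_g^{e_g}$ with distinct prime ideals
$\p_i$ of norm $p^{f_i}$. The pair
$(\bfe,\bff)=((e_i),(f_i))$ is the \emph{decomposition type} of $p$,
and $p$ is unramified when $\bfe=\bfo=(1,\dots,1)$. By
\cite[Theorem~3]{GSS}, which we shall reprove, each type has a
function $\Wef\in\Q(X,Y)$ such that
\[
\zideal_{H(\mcO),p}(s)=\Wef(p,p^{-s})
\]
whenever $p$ has that type in $K$. This function is unique, since every
prime has type $(\bfe,\bff)$ in a suitable field.

\subsection{Main results}
Theorem~\ref{thm:formula} gives an explicit formula for $\Wef$, valid
for every decomposition type. From it we deduce the following.

\begin{thm}\label{thm:main}
For all $\bfe,\bff\in\N^g$ with $\sum_{i=1}^g e_if_i=n$,
\[
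\Wef(X^{-1},Y^{-1})=(-1)^{3n}X^{\binom{3n}{2}}
Y^{5n+\sum_{i=1}^g2(e_i-1)f_i}\,\Wef(X,Y).
\]
\end{thm}

The case $\bfe=\bfo$ is the main theorem of Schein and Voll
\cite[Theorem~1.2]{SV1}. The general statement is
\cite[Conjecture~1.4]{SV1}. It was proved for $g=1$ in \cite{SV2} and
checked for $n\le4$ in \cite{SV1}; we know of no earlier proof in
general.

Our formula is not the sum over Dyck words found in
\cite[Theorem~3.6]{SV1}. Its summands are simpler, at the cost of
denominators that cancel only in the total. We also derive the Dyck
word formula, in Section~\ref{sec:dyck}, but make no use of it.

\subsection{Related work}
Voll \cite[Theorem~C]{Voll} used $p$-adic integration and resolution
of singularities to prove functional equations for all nilpotent groups
of class two, outside an unspecified finite set of primes. The proof in
\cite{SV1} reaches every unramified prime. It counts subgroups of each
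isomorphism type by Birkhoff's formula, sorts the resulting sum by Dyck
words and weak orderings, and applies reciprocity theorems for Igusa
functions and for face rings. Carnevale, Schein, and Voll \cite{CSV}
extended this method to many other Lie rings, again at unramified
primes, by means of generalized Igusa functions. Adin and Bauer
\cite{AB} have given an elementary proof of reciprocity for a common
generalization of these functions and the Hall--Littlewood--Schubert
series of Maglione and Voll. Our proof of Theorem~\ref{thm:main} needs
neither Birkhoff's formula nor any of these families of functions.

Several of our ingredients have precedents.
Lemma~\ref{lem:reduction} is a form of \cite[Lemma~6.1]{GSS} and of
the reduction in \cite[Section~2]{SV1}. The count \eqref{eq:stehling}
is a recurrence of the kind found by Stehling \cite{Steh}; see also
\cite{Bh}. The $q$-difference operators in Definition~\ref{dfn:F} are,
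up to normalization, the $\mathfrak{sl}_2$ raising operators of
Di~Francesco and Kedem \cite{DFK}. Breaking ties in two opposite ways
to obtain a reciprocity is Stanley's argument for $P$-partitions
\cite[Section~3.15]{Stan}. Shen and Voll \cite{ShV} use a $2^n$-term
formula, for Lagrangian submodules, to compute subalgebra zeta functions
of higher Heisenberg algebras and to reprove their functional equations.
We prove everything that we need from these sources.

\subsection{Structure of the proof}
Up to a simple factor, $\zideal_{H(\mcO),p}$ is a sum of polynomials
counting the subgroups of the groups $\mcO/\prod_i\p_i^{m_i}$, for
$m_i\ge0$. Section~\ref{sec:prelim} expresses these polynomials by a
formula that is exponential in the orders of the cyclic factors, and
that remains meaningful for negative exponents. Summing geometric series
gives $\Wef$ in Section~\ref{sec:formula}. In Section~\ref{sec:funeq}
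we invert the variables and expand again. The result is the same sum,
now over $m_i>-2e_i$, and all the additional terms vanish.

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$, $\N_0=\N\cup\{0\}$, and $t=p^{-s}$. A
finite abelian $p$-group has \emph{type} $\lambda\in\N_0^k$ if it is
isomorphic to $\prod_j\Z/p^{\lambda_j}\Z$; the entries of $\lambda$ may
be in any order. For such a group $A$, put
\[
S_A(x,y)=\sum_{B\le A}x^{\log_p|B|}\,y^{\log_p|A:B|}.
\]
The group $A$ is isomorphic to its character group, and taking
annihilators exchanges order and index. Hence $S_A(x,y)=S_A(y,x)$.

\subsection{Reduction to finite abelian groups}
Fix $(\bfe,\bff)$ and a prime $p$. Given $m\in\N_0^g$, write
$m_i=e_ia_i+r_i$ with $0\le r_i<e_i$, and set
\[
A(m)=\prod_{i=1}^g(\Z/p^{a_i+1}\Z)^{r_if_i}\times
(\Z/p^{a_i}\Z)^{(e_i-r_i)f_i}.
\]
If $p$ has type $(\bfe,\bff)$ in $K$, then
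$\mcO/\prod_i\p_i^{m_i}\cong A(m)$ as groups. Indeed, for every
$k\ge0$, multiplication by $p^k$ on either side has an image of order
$\prod_ip^{f_i\max(m_i-e_ik,0)}$.

\begin{lem}\label{lem:reduction}
If $p$ has decomposition type $(\bfe,\bff)$ in $K$, then
\[
\zideal_{H(\mcO),p}(s)=
\frac{\prod_{i=1}^g(1-t^{2f_i})}{\prod_{i=0}^{2n-1}(1-p^it)}
\sum_{m\in\N_0^g}S_{A(m)}(t^2,p^{2n}t^3).
\]
\end{lem}

\begin{proof}
All subgroups and ideals in this proof have $p$-power index. Let
$G=H(\mcO)$, with centre $Z\cong\mcO$ and $G/Z\cong\mcO^2$. Elements
with images $(u,v)$ and $(u',v')$ in $\mcO^2$ have commutator
$uv'-u'v$. A subgroup $N\le G$ determines $M=N\cap Z\le\mcO$ and
$\Lambda=NZ/Z\le\mcO^2$, and $|G:N|=|\mcO:M|\,|\mcO^2:\Lambda|$. It is
normal precisely when $[G,N]\le M$. This means that
$\Lambda\le M^\circ\oplus M^\circ$, where $M^\circ$ is the largest
ideal contained in $M$.

Given such a pair $(M,\Lambda)$, the preimage of $\Lambda$ in $G/M$ is
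an abelian extension of $\Lambda\cong\Z^{2n}$ by $Z/M$. The possible
groups $N/M$ are the complements of $Z/M$ in it, and there are
$|\mcO:M|^{2n}$ of them. The subgroups of $\Z^{2n}$ are counted by
$\prod_{i=0}^{2n-1}(1-p^it)^{-1}$, as one sees from the Hermite normal
form. Summing over $\Lambda$ therefore gives
\[
\zideal_{H(\mcO),p}(s)=\prod_{i=0}^{2n-1}(1-p^it)^{-1}
\sum_M|\mcO:M|^{2n-s}\,|\mcO:M^\circ|^{-2s}.
\]
The ideals $I\subseteq M$ are the multiples of $M^\circ$, so
\[
|\mcO:M^\circ|^{-2s}=\prod_{i=1}^g(1-t^{2f_i})
\sum_{I\subseteq M}|\mcO:I|^{-2s}.
\]
Substitute this and sum first over $M$. The ideal $I$ contributes
$\sum_{M\supseteq I}|M:I|^{-2s}|\mcO:M|^{2n-3s}
=S_{\mcO/I}(t^2,p^{2n}t^3)$.
\end{proof}

\subsection{Subgroups of abelian $p$-groups}
Let $C_a=\Z/p^a\Z$.

\begin{lem}\label{lem:recursion}
If $a\ge0$ and $A$ is a finite abelian group with $p^{a+1}A=0$, then
\[
(x-y)\,S_{C_a\times A}(x,y)=x^{a+1}S_A(x,py)-y^{a+1}S_A(px,y).
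\]
\end{lem}

\begin{proof}
A subgroup of $C_{a+1}\times A$ either contains the subgroup of order
$p$ of $C_{a+1}$ or meets $C_{a+1}$ trivially. Those of the first kind
correspond to the subgroups of $C_a\times A$. Those of the second kind
are the graphs of the homomorphisms $B\to C_{a+1}$, for $B\le A$. Since
$p^{a+1}B=0$, each $B$ has $|B|$ such homomorphisms. Hence
\begin{equation}\label{eq:stehling}
S_{C_{a+1}\times A}(x,y)=x\,S_{C_a\times A}(x,y)+y^{a+1}S_A(px,y).
\end{equation}
Exchanging $x$ and $y$, and using the symmetry of each $S$, we also get
\[
S_{C_{a+1}\times A}(x,y)=y\,S_{C_a\times A}(x,y)+x^{a+1}S_A(x,py).
\]
Subtract one identity from the other.
\end{proof}

We now replace $p$ by a variable $q$ and let $a$ be any integer.

\begin{dfn}\label{dfn:F}
For each finite sequence $\lambda$ of integers, define
$F_\lambda\in\Q(q,x,y)$ by $F_\varnothing=1$ and
\begin{equation}\label{eq:F}
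F_{(a,\lambda)}(x,y)=\frac{x^a}{1-y/x}\,F_\lambda(x,qy)
+\frac{y^a}{1-x/y}\,F_\lambda(qx,y).
\end{equation}
\end{dfn}

To solve this recursion for $\lambda\in\Z^n$, let $E\subseteq[n]$ be
the set of steps at which we choose the first summand of \eqref{eq:F}.
For $j\in[n]$ put $b_j=|E\cap[j-1]|$ and
\[
(\xi_j,\eta_j)=\begin{cases}
(q^{j-1-b_j}x,\;q^{b_j}y)&\text{if }j\in E,\\
(q^{b_j}y,\;q^{j-1-b_j}x)&\text{if }j\notin E.
\end{cases}
\]
Step $j$ contributes the factor $\xi_j^{\lambda_j}/(1-\eta_j/\xi_j)$.
Thus
\begin{equation}\label{eq:closed}
F_\lambda=\sum_{E\subseteq[n]}\gamma_E\,
\xi_1^{\lambda_1}\cdots\xi_n^{\lambda_n},
\qquad\text{where }\gamma_E=\prod_{j=1}^n\frac1{1-\eta_j/\xi_j}.
\end{equation}
We write $Z_j=\xi_1\cdots\xi_j$ and $Z_0=1$, suppressing the dependence
of these monomials on~$E$.

\begin{lem}\label{lem:F}
Let $\lambda\in\Z^n$.
\begin{enumerate}
\item If $\lambda\in\N_0^n$ and $\lambda_k\le\lambda_j+1$ for all
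$j<k$, then $F_\lambda|_{q=p}=S_A$, where $A$ is the abelian $p$-group
of type $\lambda$.
\item If some $\lambda_j=-1$, and $\lambda_k\in\{0,-1,-2\}$ for all
$k>j$, then $F_\lambda=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:recursion} by induction on $n$.

For (2), suppose that $F_\mu$ is a function of $q$ and $xy$ alone. Then
$F_\mu(x,qy)=F_\mu(qx,y)$, and \eqref{eq:F} becomes
\[
F_{(a,\mu)}(x,y)=\frac{x^{a+1}-y^{a+1}}{x-y}\,F_\mu(qx,y).
\]
For $a=0,-1,-2$ the fraction equals $1$, $0$, $-(xy)^{-1}$,
respectively. By induction, $F_{(\lambda_{j+1},\dots,\lambda_n)}$ is a
function of $q$ and $xy$, and so $F_{(\lambda_j,\dots,\lambda_n)}=0$.
Now \eqref{eq:F} gives $F_\lambda=0$.
\end{proof}

\section{Computation of the functions $\Wef(X,Y)$}\label{sec:formula}

Let $R=\prod_{i=1}^g\{0,\dots,e_i-1\}$. For a permutation
$\sigma\in\mathfrak S_g$ and $0\le k\le g$, put
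$N_k=\sum_{l\le k}e_{\sigma(l)}f_{\sigma(l)}$, so that $N_g=n$. For
$k\in[g]$, let $\chi_k=1$ if $k<g$ and $\sigma(k)>\sigma(k+1)$, and let
$\chi_k=0$ otherwise. Given also $r\in R$ and $E\subseteq[n]$, put
\[
\rho=\prod_{k=1}^g
\frac{Z_{N_{k-1}+r_{\sigma(k)}f_{\sigma(k)}}}{Z_{N_{k-1}}}.
\]
In the unramified case, $R=\{0\}$ and $\rho=1$. Define
\begin{equation}\label{eq:D}
D(q,x,y)=\sum_{\sigma\in\mathfrak S_g}\sum_{r\in R}
\sum_{E\subseteq[n]}\gamma_E\,\rho\prod_{k=1}^g
\frac{Z_{N_k}^{\chi_k}}{1-Z_{N_k}}.
\end{equation}

\begin{thm}\label{thm:formula}
For every decomposition type $(\bfe,\bff)$,
\[
\Wef(X,Y)=
\frac{\prod_{i=1}^g(1-Y^{2f_i})}{\prod_{i=0}^{2n-1}(1-X^iY)}\;
D(X,Y^2,X^{2n}Y^3).
\]
\end{thm}

The proof uses the following sequences, which we introduce with both
signs for the sake of Section~\ref{sec:funeq}. For $a\in\Z^g$ and
$r\in R$, let $\lambda^\pm_\sigma(a,r)\in\Z^n$ be the concatenation of
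the blocks
\[
(\underbrace{a_i\pm1,\dots,a_i\pm1}_{r_if_i},
\underbrace{a_i,\dots,a_i}_{(e_i-r_i)f_i}),
\qquad i=\sigma(1),\dots,\sigma(g).
\]
Put $d_k=a_{\sigma(k)}-a_{\sigma(k+1)}$ for $k<g$, and
$d_g=a_{\sigma(g)}$. Then \eqref{eq:closed} reads
\begin{equation}\label{eq:blocks}
F_{\lambda^\pm_\sigma(a,r)}=\sum_{E\subseteq[n]}\gamma_E\,\rho^{\pm1}
\prod_{k=1}^gZ_{N_k}^{d_k}.
\end{equation}

Suppose that $a_{\sigma(1)}\ge\dots\ge a_{\sigma(g)}$ and that all the
numbers $m_i=e_ia_i\pm r_i$ are non-negative. Then
$\lambda^\pm_\sigma(a,r)$ lists the type of $A(m)$; for the minus sign
and $r_i>0$, write $m_i=e_i(a_i-1)+(e_i-r_i)$. No entry exceeds an
earlier one by more than~$1$, so Lemma~\ref{lem:F}(1) gives
\begin{equation}\label{eq:FS}
F_{\lambda^\pm_\sigma(a,r)}\big|_{q=p}=S_{A(m)}.
\end{equation}

Whenever we expand in series, $q=p$ is a prime and $x,y$ are real
numbers with $0<x,y<p^{-n}$ and $y/x\notin p^{\Z}$. Then each
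$\gamma_E$ is defined and $0<Z_j<1$ for $j\in[n]$, so all the series
converge absolutely.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Expand the geometric series in \eqref{eq:D}. By \eqref{eq:blocks},
\[
D=\sum_{\sigma}\sum_{r}\sum_{a}F_{\lambda^+_\sigma(a,r)},
\]
where the inner sum runs over the $a\in\Z^g$ with $d_k\ge\chi_k$ for
all $k$. This condition says that $a\in\N_0^g$ and that $\sigma$ sorts
its entries into non-increasing order, with ties listed by increasing
index. Each $a\in\N_0^g$ therefore occurs for exactly one $\sigma$. The
vector $m=(e_ia_i+r_i)_i$ runs once through $\N_0^g$, and \eqref{eq:FS}
yields
\begin{equation}\label{eq:DS}
D(p,x,y)=\sum_{m\in\N_0^g}S_{A(m)}(x,y).
\end{equation}
Take $x=t^2$ and $y=p^{2n}t^3$, with $s$ real, large, and not an
integer, and apply Lemma~\ref{lem:reduction}.
\end{proof}

\section{The functional equation}\label{sec:funeq}

\begin{pro}\label{pro:funeq}
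We have
$D(q^{-1},x^{-1},y^{-1})=(-1)^{n+g}q^{\binom n2}(xy)^nD(q,x,y)$.
\end{pro}

\begin{proof}
Inverting $q,x,y$ inverts the monomials $\xi_j$, $\eta_j$, $Z_j$, and
$\rho$. It multiplies $\gamma_E$ by
\[
\prod_{j=1}^n\Bigl(-\frac{\eta_j}{\xi_j}\Bigr)
=(-1)^nq^{\binom n2}(xy)^nZ_n^{-2},
\]
because $\xi_j\eta_j=q^{j-1}xy$. It also sends $Z^\chi/(1-Z)$ to
$-Z^{1-\chi}/(1-Z)$. So the left-hand side of the claim is
$(-1)^{n+g}q^{\binom n2}(xy)^nD'$, where
\[
D'=\sum_\sigma\sum_r\sum_E\gamma_E\,\rho^{-1}Z_n^{-2}
\prod_{k=1}^g\frac{Z_{N_k}^{1-\chi_k}}{1-Z_{N_k}}.
\]
It remains to show that $D'=D$. Expanding as before, we find
\[
D'=\sum_\sigma\sum_r\sum_aF_{\lambda^-_\sigma(a,r)},
\]
where now $d_k\ge1-\chi_k$ for $k<g$ and $d_g\ge-1$. This says that all
$a_i\ge-1$ and that $\sigma$ sorts the $a_i$ into non-increasing order,
with ties listed by \emph{decreasing} index. Again each such $a$ occurs
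for exactly one $\sigma$. Hence $m=(e_ia_i-r_i)_i$ runs once through
the integer vectors with $m_i>-2e_i$ for all~$i$.

Suppose that some $m_i<0$. Then either $a_i=-1$, or $a_i=0$ and
$r_i>0$. In both cases the block of $i$ contains an entry $-1$.
Moreover, this block and all later ones have their entries in
$\{0,-1,-2\}$. The term vanishes by Lemma~\ref{lem:F}(2).

The remaining terms have $m\in\N_0^g$ and equal $S_{A(m)}$ by
\eqref{eq:FS}. Comparison with \eqref{eq:DS} gives
$D'(p,x,y)=D(p,x,y)$. This holds for every prime $p$, on a non-empty
open set of pairs $(x,y)$, so $D'=D$ in $\Q(q,x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Theorem~\ref{thm:formula}, inversion of $X$ and $Y$ multiplies the
three factors $\prod_i(1-Y^{2f_i})$, $\prod_i(1-X^iY)^{-1}$, and
$D(X,Y^2,X^{2n}Y^3)$ by
\[
(-1)^gY^{-2\sum_if_i},\qquad X^{\binom{2n}2}Y^{2n},\qquad
(-1)^{n+g}X^{\binom n2+2n^2}Y^{5n},
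\]
respectively. Their product is the asserted factor, since
$\binom{2n}2+\binom n2+2n^2=\binom{3n}2$ and
$2n-2\sum_if_i=\sum_i2(e_i-1)f_i$.
\end{proof}

\section{Examples}

\begin{exm}
For $K=\Q$, formula \eqref{eq:D} gives
\[
D=\frac1{(1-y/x)(1-x)}+\frac1{(1-x/y)(1-y)}=\frac1{(1-x)(1-y)}.
\]
Thus $\zideal_{H(\Z),p}(s)=1/\bigl((1-t)(1-pt)(1-p^2t^3)\bigr)$.
\end{exm}

\begin{exm}
Let $n=2$. The triples $(\gamma_E,Z_1,Z_2)$ for $E=\{1,2\}$ and
$E=\{1\}$ are
\[
\Bigl(\frac{x^2}{(x-y)(x-qy)},\,x,\,x^2\Bigr)\quad\text{and}\quad
\Bigl(\frac{-qxy}{(x-y)(x-qy)},\,x,\,qxy\Bigr).
\]
The other two arise by exchanging $x$ and $y$. We have
$D=\sum_E\gamma_EP/(1-Z_2)$, where $P$ is $1$, $1+Z_1$, or
$(1+Z_1)/(1-Z_1)$ according as $p$ is inert, ramified, or split. In
these three cases $(1-qxy)D$ simplifies to
\[
\frac{1+xy}{(1-x^2)(1-y^2)},\qquad\frac1{(1-x)(1-y)},\qquad
\frac{1-xy}{(1-x)^2(1-y)^2}.
\]
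This recovers the Euler factors for quadratic fields computed in
\cite[Section~8]{GSS}.
\end{exm}

\section{The expansion over Dyck words}\label{sec:dyck}

Nothing above depends on this section. Here we derive the formula of
\cite[Theorem~3.6]{SV1} from \eqref{eq:DS}. The idea is that of
\cite{SV1}; the bookkeeping becomes shorter when partitions are
recorded by their columns.

Let $\bfe=\bfo$. For $a\in\N_0^g$, let $\lambda$ be the partition in
which each $a_i$ is listed $f_i$ times. By \eqref{eq:DS} and the
symmetry of $S_A$,
\begin{equation}\label{eq:Dalpha}
D(p,t^2,p^{2n}t^3)=\sum_{a\in\N_0^g}\sum_{\mu\subseteq\lambda}
\alpha(\lambda,\mu)\,t^{2|\lambda|}(p^{2n}t)^{|\mu|},
\end{equation}
where $\alpha(\lambda,\mu)$ counts the subgroups of type $\mu$ in a
group of type $\lambda$. Put $(k)!=\prod_{j=1}^k(1-p^{-j})$ and
$\binom kl_{p^{-1}}=(k)!/((l)!\,(k-l)!)$, and let primes denote dual
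partitions. Birkhoff's formula \cite[Lemma~1.4.1]{But} states that
\[
\alpha(\lambda,\mu)=\prod_{k\ge1}p^{\mu'_k(\lambda'_k-\mu'_k)}
\binom{\lambda'_k-\mu'_{k+1}}{\mu'_k-\mu'_{k+1}}_{p^{-1}}.
\]

Merge the $n$ parts of $\lambda$ and the $n$ parts of $\mu$ in
non-increasing order, putting those of $\lambda$ first in ties. Writing
$\bfz$ for a part of $\lambda$ and $\bfo$ for a part of $\mu$ gives a
Dyck word $w=\prod_{i=1}^h\bfz^{L_i-L_{i-1}}\bfo^{M_i-M_{i-1}}$, with
positive exponents, $L_0=M_0=0$, and $L_h=M_h=n$. It is characterized by
\begin{equation}\label{eq:interlace}
\lambda_{L_i}\ge\mu_{M_{i-1}+1}\quad(i\le h),\qquad
\mu_{M_i}>\lambda_{L_i+1}\quad(i<h).
\end{equation}
Let $\mcA_i\subseteq[g]$ be the set of $j$ for which the parts $a_j$
lie in the $i$-th run of zeros. Then $\mcA=(\mcA_1,\dots,\mcA_h)$ is an
ordered set partition of $[g]$ with $f(\mcA_i)=L_i-L_{i-1}$, where
$f(J)=\sum_{j\in J}f_j$. Let $D_{w,\mcA}$ be the part of
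\eqref{eq:Dalpha} with given $w$ and $\mcA$.

Put $z(L,M)=p^{M(2n+L-M)}t^{2L+M}$ and $\gp(z)=z/(1-z)$, and define
\begin{align*}
U_i&=\sum_{\varnothing\ne J_1\subsetneq\dots\subsetneq J_c\subseteq\mcA_i}
\ \prod_{l=1}^c\gp\bigl(z(L_{i-1}+f(J_l),M_{i-1})\bigr),\\
V_i&=\sum_{M_{i-1}=m_0<\dots<m_c\le M_i}
\frac{(M_i-M_{i-1})!}{(M_i-m_c)!}
\prod_{l=1}^c\frac{\gp\bigl(z(L_i,m_l)\bigr)}{(m_l-m_{l-1})!}.
\end{align*}
Both sums allow any $c\ge0$, except that in $V_i$ we require $m_c=M_i$
if $i<h$. In the notation of \cite{SV1}, $U_i$ is the function
$I^{\mathrm{wo}}_{|\mcA_i|}$, while $V_i$ is
$I^\circ_{M_i-M_{i-1}}$ for $i<h$ and $I_{n-M_{h-1}}$ for $i=h$.

\begin{pro}[{\cite[Theorem~3.6]{SV1}}]
We have
\[
D_{w,\mcA}=\prod_{i=1}^h
\binom{L_i-M_{i-1}}{L_i-M_i}_{p^{-1}}U_iV_i.
\]
\end{pro}

\begin{proof}
Record $(a,\mu)$ by its columns $(\{j\mid a_j\ge k\},\mu'_k)$, for
$1\le k\le\lambda_1$. They decrease weakly with $k$, so their multiset
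determines $(a,\mu)$. Let $T_i=\mcA_1\cup\dots\cup\mcA_i$. By
\eqref{eq:interlace}, the pair contributes to $D_{w,\mcA}$ if and only
if $(T_i,M_i)$ is a column for every $i<h$ and each column has, for some
$i$, one of the forms
\[
(T_{i-1}\cup J,M_{i-1})\ \text{ with }\varnothing\ne J\subseteq\mcA_i,
\qquad
(T_i,m)\ \text{ with }M_{i-1}<m\le M_i.
\]
The two forms correspond to $\mu_{M_{i-1}+1}<k\le\lambda_{L_{i-1}+1}$
and to $\lambda_{L_i+1}<k\le\mu_{M_{i-1}+1}$, where $\lambda_{n+1}=0$.
The only further constraint is that, for each $i$, the sets $J$ that
occur form a chain.

By Birkhoff's formula, the summand of \eqref{eq:Dalpha} is
$\prod_kz(\lambda'_k,\mu'_k)$ times one binomial coefficient for each
$k$ with $\mu'_k>\mu'_{k+1}$. Such drops occur only at columns of the
second form. If $m_1<\dots<m_c$ are the values of $m$ that occur for a
given $i$, and $m_0=M_{i-1}$, these coefficients have the product
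\[
\prod_{l=1}^c\binom{L_i-m_{l-1}}{m_l-m_{l-1}}_{p^{-1}}
=\frac{(L_i-M_{i-1})!}{(L_i-m_c)!\,\prod_l(m_l-m_{l-1})!}.
\]
Here $(L_i-m_c)!=(L_i-M_i)!\,(M_i-m_c)!$, because $m_c=M_i$ or
$L_i=M_i$. Summing over the positive multiplicity of each column that
occurs replaces its weight $z$ by $\gp(z)$, and the formula follows.
\end{proof}

\end{document}
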